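# Even-odd correlations in a Hubbard quantum dot with interaction far above the level spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the addition spectrum of the Hubbard model with random matrix hopping on $N$ sites. The interaction $U$ may be as large as $N^{-\kappa}$ times the bandwidth, for any $\kappa>0$, and hence as large as $N^{1-\kappa}$ level spacings. We prove that the low-lying spectrum is that of the universal Hamiltonian with a random Hartree term, with an error much smaller than the exchange energy. It follows that the even-odd order of the peak spacings obeys $1-\mathcal S(\pi)\sim A_\beta(\rho U)^{\beta+1}$, and we find $A_\beta$ exactly. Sign flips and triplet ground states turn out to be different events.

Coulomb blockade peaks measure the ground state energy of a quantum dot to a fraction of its level spacing. Predicting them from a microscopic Hamiltonian is difficult, because the measured quantity is a tiny difference of extensive correlation energies.

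Prus, Auerbach, Aloni, Sivan and Berkovits [1] asked how a Hubbard repulsion degrades the even-odd alternation of the peak spacings. A first-order variational argument gave them a loss proportional to $U^2$ with time reversal symmetry and to $U^3$ without it. Brouwer, Oreg and Halperin [2] treated the Hubbard model with random matrix hopping in the Hartree–Fock approximation, assuming random matrix statistics for the self-consistent levels. Later calculations of spin and spacing distributions [3,4] start from the universal Hamiltonian [5], which is supported by matrix element estimates and perturbative renormalization [6]. We know of no derivation of it with a controlled error. The rigorous stability theorems [7] require short-range hopping and an interaction small compared with the gap. What can be proved when $U$ far exceeds the level spacing?

We consider the model of Ref. [2], which realizes the random vector and level statistics assumed in Ref. [1]:

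$$H=\sum_{i,j,s}h_{ij}c^\dagger_{is}c_{js}+U\sum_{i=1}^N n_{i\uparrow}n_{i\downarrow}.\tag{1}$$

The matrix $h$ has density proportional to $e^{-\beta N\operatorname{tr}h^2/4}$, with $\beta=1$ (GOE) or $\beta=2$ (GUE). Its eigenvalues are $\epsilon_1<\dots<\epsilon_N$ and its eigenvectors are $\psi_a$. If $E(m)$ is the ground state energy with $m$ electrons, define as in Ref. [1]

$$\Delta(m)=E(m+1)-2E(m)+E(m-1),\qquad S(m)=\operatorname{sgn}[\Delta(m)-\Delta(m-1)],$$

$$\mathcal S(\pi)=\Big(\frac1L\sum_m(-1)^mS(m)\Big)^2 .$$

The sum runs over $L$ consecutive fillings. A charging energy shifts every $\Delta(m)$ equally and is omitted. We call $S(m)\ne(-1)^m$ a sign flip.

Fix $0<\kappa<1/4$ and a Fermi energy $E_F\in(-2,2)$, and put $\rho=\sqrt{4-E_F^2}/2\pi$. Throughout, $m/2N$ tends to the semicircle mass below $E_F$, and

$$N^{-1/\kappa}\le U\le N^{-\kappa},\qquad N^\kappa\le L\le N^{1-\kappa},\qquad u=U/N .$$

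**Theorem 1.** *As $N\to\infty$,*

$$1-\mathbb E\,\mathcal S(\pi)=(A_\beta+o(1))(\rho U)^{\beta+1},\qquad A_1=\frac{4\pi^2}{5}(3+2\sqrt5),\quad A_2=\frac{21\pi^2}{2}.\tag{2}$$

*The expected fraction of even fillings with a triplet ground state is $(B_\beta+o(1))(\rho U)^{\beta+1}$, where $B_1=2\pi^2/3$ and $B_2=8\pi^2/9$.*

This follows from a description of the whole low-lying spectrum. Given a filling $2n$, let $\mu=(\epsilon_n+\epsilon_{n+1})/2$ and $\xi_a=\epsilon_a-\mu$. On the active levels $\mathcal A=\{n-r+1,\dots,n+r\}$, with all lower levels filled, define

$$H_{\mathcal A}=\sum_{a,b\in\mathcal A,\,s}(\xi_a\delta_{ab}+Uq_{ab})c^\dagger_{as}c_{bs}+u\Big[\tfrac14(\hat m-2n)^2-\mathbf S^2+(2-\beta)T^\dagger T\Big].\tag{3}$$

Here $\hat m$ is the total electron number, $\mathbf S$ is the total spin, and $T=\sum_{a\in\mathcal A}c_{a\downarrow}c_{a\uparrow}$. The Hartree matrix is

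$$q_{ab}=\sum_i\bar\psi_a(i)\psi_b(i)\,d_i,\qquad d_i=\sum_{c\le n-r}|\psi_c(i)|^2-\frac{n-r}N .$$

We normalize $H_{\mathcal A}$ by subtracting the constant $2\sum_{a\in\mathcal A,\,a\le n}\xi_a$.

**Theorem 2.** *For each $\tau>0$ there is $\gamma\in(0,\tau/4)$ such that, with $r=\lfloor N^\gamma\rfloor$, the following holds with probability at least $1-N^{-D}$, for every $D$ and large $N$. There are numbers $\alpha,\alpha'$ such that, in every sector of fixed total spin and fixed $m$ with $|m-2n|\le r$, the $k$th eigenvalues of $H-\alpha-\alpha'\hat m$ and of $H_{\mathcal A}$ differ by at most*

$$u\,N^\tau\,(U+N^{-1/2})$$

*whenever either of them is below $\sqrt r/N$.*

The second-order energy of (1) is of order $U^2N$, and the second-order shift of one level is of order $U^2$. Both can exceed $u$ by a power of $N$. We remove these contributions in finitely many steps of similarity renormalization, in the sense of Głazek, Wilson and Wegner [8]. The main task is to bound the remainders in operator norm.

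***Random Vector Estimates.*** Write $X\prec Y$ if, for all $\delta,D>0$ and large $N$, $|X|\le N^\delta Y$ with probability at least $1-N^{-D}$. These bounds will be uniform in their indices, so polynomially many of them hold simultaneously.

By rigidity [9], each bulk eigenvalue lies within $O_\prec(1/N)$ of its semicircle quantile, and $\|h\|\le3$ outside an event of probability $N^{-D}$. The eigenvector matrix is Haar distributed and independent of the eigenvalues. We condition on the eigenvalues until Theorem 2 is proved.

**Lemma 1.** *Let $B$ be a fixed $d\times d$ matrix, $d\le N$, and let $O$ be Haar orthogonal or unitary. Any fixed $p\times p$ submatrix of $O^\dagger BO-d^{-1}\operatorname{tr}B$ has norm*

$$\prec\big(\sqrt p\,\|B\|_{\rm HS}+p\|B\|\big)/d .$$

*Proof.* For fixed unit vectors $x,y$, represent $Ox,Oy$ by orthonormalizing two Gaussian vectors. The Hanson–Wright inequality [10] bounds the matrix element between $x$ and $y$ by $C(\sqrt t\|B\|_{\rm HS}+t\|B\|)/d$, with probability $1-Ce^{-t}$. Take $t=pN^\delta$ and a union bound over nets of $e^{Cp}$ vectors. ∎

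The same Gaussian representation gives

$$\sum_i\bar\psi_a\psi_b\bar\psi_c\psi_d=\frac1N\big[\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}+(2-\beta)\delta_{ac}\delta_{bd}\big]+O_\prec(N^{-3/2}).\tag{4}$$

Lemma 1 gives $d_i\prec N^{-1/2}$. Condition on the levels below $\mathcal A$ and compress $\operatorname{diag}(d_i)$ to their orthogonal complement. The compressed matrix has trace $-\sum_i d_i^2\prec1$, so Lemma 1 also gives

$$q_{ab}\prec1/N.\tag{5}$$

***A Norm Bound for Graphs.*** Normal ordering always refers to the Fermi sea with $n$ doubly filled levels.

Consider a connected graph with external legs. Each vertex carries an index with at most $M$ values, and each line carries a matrix of norm at most one. A leg at a vertex with index $i$ carries $b_i=\sum_xB_{ix}c_x$ or its adjoint, where $\|B\|\le1$. Two further half-lines, the *terminals*, fix the indices of their vertices to be $i$ and $j$. Summing over the other indices and normal ordering the legs gives an operator-valued matrix $X=(X_{ij})$.

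**Lemma 2.** *If every vertex has even degree, counting legs and terminals, then $\|X\|\le C$ on $\mathbb C^M\otimes\mathrm{Fock}$. The constant depends only on the graph.*

The proof combines the input-output graphs of Mingo and Speicher [11], who treated scalar graph sums, with the standard bound of a fermionic operator by an anticommutator (see, e.g., Ref. [12]).

*Proof.* A *branch* is a part of the graph that contains no terminal and is joined to the rest by one line. A leg counts as a branch without vertices. By parity, a branch has an odd number of legs. Feeding a vector $x$ into its point of attachment therefore gives an odd operator $Y(x)$.

Let $(P_k)$ be the bound $\|Y(x)\|\le C|x|$ for branches with at most $k$ vertices. Let $(Q_k)$ be the lemma for graphs all of whose branches have at most $k$ vertices. $(P_0)$ is the usual bound on a fermion field.

*$(P_k)$ implies $(Q_k)$.* Remove the maximal branches. The remainder has no bridge once the terminals are joined. It can thus be built from a path between the terminals by successively adding paths whose ends lie on the part already built.

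Direct the first path from one terminal to the other. Direct each later path from its earlier to its later end, in a linear order compatible with the directions already chosen. If its two ends coincide, first split that vertex into two copies joined by an identity line. The first copy keeps the incoming ends and the second keeps the outgoing ends. The resulting graph has no directed cycle, and every vertex has both an incoming and an outgoing end.

A vertex $v$ now acts as

$$\sum_i|i\cdots i\rangle\langle i\cdots i|\otimes Y_v(i),$$

where $Y_v(i)$ is the product of its branches. This map is bounded by $(P_k)$. Composing these maps and the line matrices in order gives a bounded operator.

By Wick's theorem, that operator differs from $\pm X$ by graphs in which legs of different branches are contracted. These graphs have fewer legs, and each of their branches lies in an old one. Induction on the number of legs proves $(Q_k)$.

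*$(Q_{k-1})$ implies $(P_k)$.* Use $\|Y\|^2\le\|Y^\dagger Y+YY^\dagger\|$. Since $Y$ is odd, the uncontracted terms cancel. Every other term consists of the branch and its mirror image, joined by at least one line, with $x$ and $\bar x$ at the terminals. A branch of this graph lies in one half and omits that half's terminal vertex. It therefore has at most $k-1$ vertices, and $(Q_{k-1})$ applies. ∎

***Perturbation Theory.*** Choose a fixed integer $J$ so large that $\theta=N^{-1/(J+1)}$ satisfies $\theta^{-40}\le N^{\min(\kappa,\tau)}$. Set $\lambda_j=\theta^j$, so that $\lambda_J=\theta^{-1}/N$.

The window $\mathcal W_0$ contains all levels, and $\mathcal W_j=\{|\xi_a|\le\lambda_j\}$ for $1\le j\le J$. By rigidity, $\mathcal W_j$ contains a number of levels of order $\lambda_jN$. Let $P_j$ project on it. Let $\mathcal F_j$ be generated by the eigenvalues and by the eigenvectors outside $\mathcal W_j$.

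We identify a function $f(\xi)$ with the matrix $f(h-\mu)$ and write $\langle f\rangle=N^{-1}\operatorname{tr}f$. Up to a constant, $H=\mu\hat m+H_0+V$. Here $H_0\ge0$ is the kinetic energy of particles and holes, and $V$ is the normal-ordered interaction, including its Hartree term.

A *network at level $j$*, with $\lambda=\lambda_j$, is a connected directed graph of bounded size with a coefficient $z$. Its elements are as follows.

- A *site vertex* carries a summed site index and has equally many incoming and outgoing ends.
- An *insertion* has one incoming and one outgoing end and carries a matrix $Q$ with $\|Q\|\prec N^{-1/2}$.
- A *leg* carries $\varphi c_s$ or $c_s^\dagger\varphi$, where $|\varphi|\le1$ and $\varphi$ is supported in $\mathcal W_j$.
- A *soft line* carries a function $f$ with these same two properties.
- A *hard line* carries a function $F$ that is constant on $\mathcal W_j$, with $|F|\le\lambda^{-1/2}$ and $\langle|F|^2\rangle\le1$. If both its ends are site vertices, we also require $\langle F\rangle=0$.

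The functions depend only on the eigenvalues, while $z$ and the matrices $Q$ are $\mathcal F_j$-measurable. The legs are normal ordered. The *weight* of the network is $w=|z|\lambda^e$, where

$$e=\#\text{soft lines}+\tfrac12\#\text{hard lines}+\tfrac12\#\text{legs}-\#\text{site vertices}-\tfrac12\#\text{insertions}.\tag{6}$$

**Lemma 3.** *A network $G$ with legs satisfies $\|G\|\prec\lambda Nw$. Suppose that one leg only creates, and another only annihilates, excitations in a given set of levels. If $\hat D$ counts the excitations in that set, then $|\langle\Phi,G\Phi\rangle|\prec w\langle\Phi,\hat D\Phi\rangle$ for all $\Phi$.*

*Proof.* For sets $g,g'$ of at most $p\le\lambda N$ sites, Lemma 1 applied to $P_j$, $|F|^2$ and $F$ gives

$$\|1_gP_j\|\prec\lambda^{1/2},\qquad\|1_gF\|\prec1,\qquad\|1_gF1_{g'}\|\prec(p/N)^{1/2}\ \text{ if }\langle F\rangle=0.\tag{7}$$

If a leg sits on an insertion, place a two-valent site vertex and a soft line $P_j$ between them. This changes neither $G$ nor $e$. The site vertices are now joined by *chains*, each of which is a single line or an alternating product of lines and insertions.

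Divide the sites into $O(1/\lambda)$ blocks of size at most $\lambda N$, and assign a block to every site vertex. By (7), each leg then has norm $\prec\lambda^{1/2}$. A single line has norm $\prec\lambda^a$, where $a=1$ for a soft line and $a=1/2$ for a hard one.

In a chain with $l\ge1$ insertions, each end line contributes $\lambda^{a-1/2}$, each inner line contributes $\lambda^{a-1}$, and each insertion contributes $N^{-1/2}\le\lambda^{1/2}$. The product is $\lambda^{\sum a-l/2}$. Summing over the block assignments gives one factor $1/\lambda$ per site vertex, which completes $\lambda^e$.

For the first claim, attach two terminals to one vertex, apply Lemma 2, and sum the at most $\lambda N$ diagonal entries. For the second, use the two specified legs as terminals. Apply Lemma 2 together with the inequality $\sum_i\|b_i\Phi\|^2\le\|B\|^2\langle\Phi,\hat D\Phi\rangle$ for annihilators. ∎

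We work with *lists* of polynomially many networks. The weight of a list is the sum of their weights. Hermitian, spin-invariant operators are represented by lists symmetrized under adjoints and spin reversal. We ignore constants and *negligible* operators, meaning polynomials of bounded degree whose coefficients are $\prec N^{-D}$ for every $D$.

A list is *regular* if the functions on its legs, and on those soft lines that are bridges, are Lipschitz on $[-\lambda_{j+1},\lambda_{j+1}]$ with constant $O(\theta^{-4}/\lambda_j)$. The interaction $V$ is a regular list of weight $O(U)$ at level 0. We need two operations.

*Commutators.* By Wick's theorem, the commutator of two networks is a sum of connected networks in which pairs of legs become soft lines. This preserves the total exponent (6), so weights multiply up to a constant. Regularity is also preserved. Indeed, a new line is a bridge only if it is the sole contraction. In that case the two orderings add up to an anticommutator, and the Fermi step function drops out.

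*Filters.* A normal-ordered monomial in the eigenmodes is an eigenvector of $\mathcal L=[H_0,\cdot\,]$. Its eigenvalue, the *frequency*, is the energy created minus the energy annihilated. Fix a smooth even $\chi$ equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $[-1,1]$, and put

$$\mathcal P_\omega=\chi(\mathcal L/\omega),\qquad\mathcal R_\omega=(1-\mathcal P_\omega)/\mathcal L .$$

All frequencies that occur are bounded. Expand these two functions of $\mathcal L$ in Fourier series on a bounded interval. Up to negligible errors, they are sums of polynomially many terms $z_te^{it\mathcal L}$ with $|t|\le1/(\theta\omega)$. The sums $\sum|z_t|$ are $O(1)$ and $O(1/\omega)$, respectively.

The map $e^{it\mathcal L}$ just multiplies each leg function by $e^{\pm it\xi}$. Hence $\mathcal P_\omega$ multiplies weights by $O(1)$ and $\mathcal R_\omega$ multiplies them by $O(1/\omega)$. Both preserve regularity when $\omega\ge\lambda_{j+3}$.

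***Changing the Scale.*** An operator has *size $\eta$ at level $j$* if it is the sum of three regular lists:

1. arbitrary networks, of weight $\prec\eta\lambda_j$;
2. terms $z\,c^\dagger\varphi_1Q\varphi_2c$, of weight $\prec\eta\theta^{-1}\lambda_j$;
3. terms $z\,c^\dagger fc$, with $f(0)=0$ and Lipschitz constant at most $1/\lambda_j$ on $\mathcal W_j$, of weight $\prec\eta\theta^{-5}\lambda_j$.

Terms of the third type have zero frequency, so $\mathcal P_\omega$ preserves size. Let $\hat N_j$ be the normal-ordered number operator of $\mathcal W_j$. The next lemma says that, apart from a shift of the chemical potential, the interaction decreases in proportion to the window.

**Lemma 4.** *Suppose that $W$ is Hermitian and spin invariant, has size $\eta$ at level $j$, and has all its legs supported in $\mathcal W_{j+1}$. Then $W=W'+\sigma\hat N_{j+1}$, where $W'$ has size $\eta$ at level $j+1$, and $\sigma$ is real with $\sigma\prec\eta\theta^{-1}\lambda_j$.*

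*Proof.* Put $\lambda=\lambda_j$. We first rewrite the networks of the first type, increasing their weight at scale $\lambda$ by at most a constant factor.

Split each soft line into its part on $\mathcal W_{j+1}$, which stays soft, and its part $f$ on $\mathcal W_j\setminus\mathcal W_{j+1}$. If the line touches an insertion, $f$ is $O(\lambda^{1/2})$ times a hard line, now constant on $\mathcal W_{j+1}$. Otherwise write

$$f=\langle f\rangle\mathbb 1+O(\lambda^{1/2})F,\qquad\langle f\rangle=O(\lambda),$$

with $F$ hard and traceless. An identity line either merges two site vertices or, if it is a loop, disappears. In each case the new coefficient pays for the change in $e$.

Next remove every two-valent site vertex by multiplying the two functions that meet there.

- Two soft lines, or a soft line and a leg, combine without changing the weight.
- A hard line meeting a soft line or a leg acts as a constant of modulus at most $\lambda^{-1/2}$, while $e$ increases by $1/2$.
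- Two hard lines give $F_1F_2=\langle F_1F_2\rangle\mathbb 1+O(\lambda^{-1/2})F$, with $|\langle F_1F_2\rangle|\le1$. In the second term $e$ increases by $1/2$. The identity term is treated as above and does not decrease $e$. If the product touches an insertion, we do not subtract its trace.

These moves terminate. They create no new bridges, and a leg absorbs a line only if that line is a bridge. Regularity is therefore preserved.

Unless the network has become a single vertex with two legs, every site vertex now has degree at least four. Count legs and ends of soft lines as *soft ends*. Distribute (6) over the vertices, giving $1/2$ to each soft end and $1/4$ to each hard end. Every site vertex and every insertion then receives at least a quarter of its number of soft ends. Thus

$$e\ge\tfrac14\,\#\text{soft ends}.\tag{8}$$

If there are at least four soft ends, then $e\ge1$. Regarded at level $j+1$, the network has its weight multiplied by $\theta^e\le\theta$, as required.

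If there are exactly two, they are the legs. The network is then $z\,c^\dagger\varphi_1\Sigma\varphi_2c$, where $\Sigma$ is built from hard lines and insertions and is $\mathcal F_{j+1}$-measurable. We claim that

$$\|\Sigma\|\prec N^{-e}.$$

Suppose first that the legs sit on site vertices, and that there are $v$ site vertices and $\ell$ chains. By (7) with $p=1$, each chain has entries $\prec N^{-1/2}$. The absolute row and column sums of $\Sigma$ are therefore $\prec N^{v-1-\ell/2}=N^{-e}$. An extra insertion and hard line next to a leg leave $e$ unchanged and contribute a factor of norm $\prec(\lambda N)^{-1/2}\le1$. The same observation covers networks without site vertices.

Since $e\ge1/2$, we may write $\Sigma=\lambda^{e-1/2}Q$ with a new insertion $Q$. This is a term of the second type at level $j+1$. These terms have total weight $\prec\eta\theta^{1/2}\lambda_j\le\eta\theta^{-1}\lambda_{j+1}$.

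Now consider a term that was already of the second type. Given $\mathcal F_j$, its matrix $Q$ is fixed and the eigenbasis of $\mathcal W_j$ is Haar distributed. Lemma 1 gives

$$P_{j+1}QP_{j+1}=q\,P_{j+1}+\theta^{1/2}Q',\qquad q\prec N^{-1/2},\quad\|Q'\|\prec N^{-1/2}.$$

The $Q'$ term has $e=1/2$, so its weight gains $\theta^{1/2}\theta^{1/2}=\theta$.

There remain scalar terms $z\,c^\dagger\varphi_1\varphi_2c$, coming from the constants $q$ and from the single-vertex networks. Their coefficients satisfy $\sum|z|\prec\eta\theta^{-1}\lambda_j$. Their values at $\xi=0$ sum to $\sigma$, which is real and spin independent by the symmetry of the list. By regularity, the differences are of the third type at level $j+1$, with weight $\prec\eta\theta^{-4}\lambda_j=\eta\theta^{-5}\lambda_{j+1}$.

Finally, the old terms of the third type gain a factor $\theta$, because $f(0)=0$. ∎

***Successive Rotations.*** Let $V|_j$ be $V$ with every monomial involving a level outside $\mathcal W_j$ removed. Let $K_l$ be the part of $H_0$ carried by levels with $|\xi|\ge\theta^{1/2}\lambda_{l+1}$.

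We show by induction on $j\le J$ that a unitary commuting with $\hat m$ and $\mathbf S$ brings $H$ to the form

$$\alpha_j+\alpha_j'\hat m+H_0+W_j+\sum_{l<j}Z_l+R_j,\qquad W_j=W_j^{(1)}+W_j^{(2)},\tag{9}$$

with the following properties.

- **(a)** $W_j^{(1)}$ equals $\mathcal P_{\lambda_{j+2}}V|_j$ minus a multiple of $\hat N_j$, and has size $U$ at level $j$. The operator $W^{(2)}_j$ has size $U^2\theta^{-13}$.
- **(b)** All frequencies of $W_j$ have modulus at most $\lambda_{j+2}$.
- **(c)** $\pm Z_l\le U\theta^{-7}K_l$, and $\|R_j\|\prec Uu$.

Given (9), split $W_j=W^{\rm in}+W^{\rm out}$, where $W^{\rm in}$ consists of the monomials involving only $\mathcal W_{j+1}$. Both parts have weight $\prec U\theta^{-5}\lambda_j$.

Put $\omega=\lambda_{j+3}$ and conjugate by $e^\Gamma$, where $\Gamma=\Gamma_1+\dots+\Gamma_k$ is defined recursively. Assign order 1 to $W^{\rm in}$ and order $p$ to $\Gamma_p$. Write the order-$p$ part of $e^\Gamma(H_0+W^{\rm in})e^{-\Gamma}$ as $[\Gamma_p,H_0]+Y_p$, and set

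$$\Gamma_p=\mathcal R_\omega Y_p,\qquad\text{so that}\qquad[\Gamma_p,H_0]+Y_p=\mathcal P_\omega Y_p .$$

Each $\Gamma_p$ is anti-Hermitian, commutes with $\hat m$ and $\mathbf S$, and has legs only in $\mathcal W_{j+1}$. We have $Y_1=W^{\rm in}$. For $p>1$, $Y_p$ is a sum of nested commutators of earlier $\Gamma$'s with $W^{\rm in}$ or with $[\Gamma_{p'},H_0]=-(1-\mathcal P_\omega)Y_{p'}$. Inductively,

$$w(\Gamma_p)\prec(U\theta^{-8})^p,\qquad w(Y_p)\prec\lambda_jU\theta^{-5}(U\theta^{-8})^{p-1}.$$

By unitarity, the remainder after $k$ terms in the expansion of $e^\Gamma Xe^{-\Gamma}$ has norm at most $\|\operatorname{ad}_\Gamma^kX\|$. Lemma 3 therefore bounds all discarded terms by $O_\prec(N(U\theta^{-8})^k)$. Since $U\theta^{-8}\le N^{-\kappa/2}$, a fixed $k$ makes this $\prec Uu$. Because $k$ and $J$ are fixed, all graphs remain of bounded size.

The retained inner part is $\mathcal P_\omega(W^{\rm in}+Y_2+\dots+Y_k)$. The terms with $p\ge2$ have weight $\prec U^2\theta^{-13}\lambda_j$, and we add them to the second-order part. Apply Lemma 4 separately to the first- and second-order parts. This gives (a) and (b) at level $j+1$, since $\mathcal P_{\lambda_{j+3}}\mathcal P_{\lambda_{j+2}}=\mathcal P_{\lambda_{j+3}}$.

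The extracted term $\sigma\hat N_{j+1}$ equals $\sigma(\hat m-2n)$ minus $\sigma$ times the normal-ordered number operator outside $\mathcal W_{j+1}$. We put the latter into $Z_j$.

The rest of $Z_j$ is the truncated expansion of $e^\Gamma W^{\rm out}e^{-\Gamma}$. Each of its monomials still contains a level with $|\xi|>\lambda_{j+1}$, because $\Gamma$ cannot contract that level. Each also has frequency $O(\lambda_{j+2})$ and bounded degree. It must therefore contain both a creator and an annihilator with $|\xi|\ge\theta^{1/2}\lambda_{j+1}$.

Split the leg functions accordingly and apply the second claim of Lemma 3. This bounds $\pm Z_j$ by $O_\prec(U\theta^{-5}\lambda_j)$ times the number of such excitations, which proves (c). The negligible part of $Z_j$ has the same monomial structure and obeys the same bound. Later generators involve only $\mathcal W_{j+2}$ and commute with $K_j$, so the bound persists.

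To start the induction, perform the same rotation at level 0 with $W^{\rm in}=V$, $W^{\rm out}=0$ and $\omega=\lambda_2$, without changing the scale.

***The Universal Hamiltonian.*** We now prove Theorem 2, with $r=\lfloor\theta^{-1/4}\rfloor$. At $j=J$, Lemma 3 gives

$$\|W_J\|\prec u\,\theta^{-7},\qquad\|W_J^{(2)}\|\prec Uu\,\theta^{-20}.$$

Let $\Pi$ project on the states without excitations outside $\mathcal A$, and let $Z=\sum_lZ_l$. By rigidity, every $K_l$ vanishes on the range of $\Pi$. Hence (c) implies $Z\Pi=0$. On the orthogonal complement it implies $H_0+Z\ge H_0/2\ge cr/N$.

Second-order perturbation theory in operator norm now applies. The eigenvalues of $H_0+Z+W_J$ below $2\sqrt r/N$ agree with those of $\Pi(H_0+W^{(1)}_J)\Pi$ up to $O_\prec(Uu\,\theta^{-20})$.

Let $V_{\mathcal A}$ be the part of (3) proportional to $U$. By (5), $\|V_{\mathcal A}\|\prec ur^2$. Insert (4) into $\Pi V\Pi$. The first two pairings give $u(n_{\mathcal A}^2/4+n_{\mathcal A}/2-\mathbf S^2)$, where $n_{\mathcal A}$ is the active electron number. The third gives $(2-\beta)uT^\dagger T$, and the filled levels give the Hartree matrix. Thus, up to terms constant or linear in $\hat m$,

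$$\Pi W_J^{(1)}\Pi=\mathcal P_\omega V_{\mathcal A}+O_\prec(ur^4N^{-1/2}),\qquad\omega=\lambda_{J+2}=\theta/N .$$

The omitted terms are constant in each sector and have norm $\prec u\theta^{-7}$ on the range of $\Pi$. We absorb them into $\alpha$ and $\alpha'$.

One more rotation, generated by $\mathcal R_\omega V_{\mathcal A}$, takes $H_0+V_{\mathcal A}$ to $H_0+\mathcal P_\omega V_{\mathcal A}$ with error $O(\|V_{\mathcal A}\|^2/\omega)\prec Uu\,\theta^{-2}$. Since $\theta^{-40}\le N^\tau$, all errors are within the stated bound. ∎

***Theory of Sign Flips.*** We now prove Theorem 1. Take $\tau=\kappa/20$, so that the error in Theorem 2 is $o(u)$. Put $a=uN^\tau$ and $s_n=\epsilon_{n+1}-\epsilon_n$, and note that $\|V_{\mathcal A}\|=o(a)$. Events of probability $N^{-D}$ may be ignored because $U\ge N^{-1/\kappa}$.

If $s_n>a$, then $\Delta(2n)=s_n+o(a)$ and $\Delta(2n\pm1)=o(a)$. Neither $S(2n)$ nor $S(2n+1)$ flips, and the ground state at filling $2n$ is a singlet.

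For small gaps we use the standard bulk asymptotics of the level correlation functions near $E_F$ [13]:

$$\rho_2(x,y)=(c_\beta+o(1))(N\rho)^{\beta+2}|x-y|^\beta,\qquad\rho_3(x,y,z)\le CN^{\beta+3}|x-y|^\beta,\tag{10}$$

where $c_1=\pi^2/6$ and $c_2=\pi^2/3$. The first holds uniformly for $|x-y|=o(1/N)$, and the second for points within $1/N$ of each other. They follow from the determinantal and Pfaffian formulas, whose rescaled kernels, apart from an explicit sign term, converge with all derivatives. Rigidity converts ranges of $n$ into energy intervals, with negligible end effects.

Suppose $s_n\le a$ and one neighbouring gap is below $U^{1/2}/N$. By (10), the expected number of such $n$ is $O(L(Na)^{\beta+1}U^{1/2})=o(LU^{\beta+1})$, so these cases can be dropped.

In the remaining cases, (3) can be projected on the levels $n$ and $n+1$. The error is $O(a^2N/U^{1/2})=o(u)$. Let $\tilde s$ be the splitting of the $2\times2$ block of $\xi_a\delta_{ab}+Uq_{ab}$. Omit the charging term and the terms constant or linear in $m$, which do not affect the signs. The lowest energies with $0,\dots,4$ electrons in this pair of levels are then

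$$0,\qquad-\tfrac34u,\qquad E_2,\qquad\tilde s-\tfrac34u+(2-\beta)u,\qquad2\tilde s+2(2-\beta)u .$$

Here $E_2=\min(\tilde s-2u,\,E_{\rm s})$ is the lower of the triplet and singlet energies. For the GUE, $E_{\rm s}=0$. For the GOE, $T^\dagger T$ mixes the two doubly occupied states, and $E_{\rm s}=\tilde s+u-\sqrt{\tilde s^2+u^2}$. Taking second differences gives

$$\Delta(2n)-\Delta(2n\pm1)=\tilde s-(1+\beta)u-3E_2+o(u).\tag{11}$$

The two signs therefore flip together. Up to $o(1)$ at the endpoints, the conditions on $x=\tilde s/u$ are:

| | sign flip | triplet |
|---|---|---|
| GOE | $2<x<2+6/\sqrt5$ | $x<2\sqrt2$ |
| GUE | $3/2<x<3$ | $x<2$ |

The Hartree matrix is of the same order as the exchange, so we must find the law of $\tilde s$ rather than that of $s_n$. Identify traceless $2\times2$ blocks with vectors in $\mathbb R^{\beta+1}$ whose length is the splitting. Then $\tilde s=|s_n\mathbf e+\mathbf v|$, where $\mathbf e$ is a fixed unit vector and $\mathbf v$ comes from $Uq$.

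The vector $\mathbf v$ is independent of the eigenvalues and has length $o(a)$. It is isotropic, because the eigenvector law is invariant under rotations of $(\psi_n,\psi_{n+1})$.

By (4), adding $k$ filled levels changes $\mathbf v$ by $O_\prec(kUN^{-3/2})$. Since the eigenvectors are exchangeable and $\kappa<1/4$, we may use a single law for $\mathbf v$ throughout each block of about $N^\kappa$ values of $n$. This changes $\tilde s$ by $o(u)$.

For a bounded interval $I\subset[0,\infty)$, Eq. (10) now shows that the expected fraction of $n$ with $x\in I$ is asymptotic to

$$c_\beta(N\rho)^{\beta+1}\int_0^\infty s^\beta\,\mathbb P\big(|s\mathbf e+\mathbf v|\in uI\big)\,ds=c_\beta(\rho U)^{\beta+1}\int_Ix^\beta dx.\tag{12}$$

The equality holds because $s^\beta ds$ is the radial part of Lebesgue measure on $\mathbb R^{\beta+1}$, which is invariant under translation by $\mathbf v$.

The triplet intervals give $B_1$ and $B_2$. If $\mathcal N_{\rm f}$ is the number of flipped signs, the flip intervals give

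$$\frac{\mathbb E\,\mathcal N_{\rm f}}L\sim\frac{\pi^2}{5}(3+2\sqrt5)(\rho U)^2\quad\text{(GOE)},\qquad\frac{\mathbb E\,\mathcal N_{\rm f}}L\sim\frac{21\pi^2}{8}(\rho U)^3\quad\text{(GUE)}.$$

Since $1-\mathcal S(\pi)=4\mathcal N_{\rm f}/L-4\mathcal N_{\rm f}^2/L^2$, it remains to bound the second moment. Let $g\ge0$ be smooth, equal to 1 on $[0,1]$ and zero beyond 2. Then $\mathcal N_{\rm f}\le2f$, where $f=\sum_ng(s_n/a)$.

The ordered eigenvalues have a log-concave density. The Hessian of minus its logarithm, evaluated on a vector $y$, is at least $\beta\sum_n(y_{n+1}-y_n)^2/s_n^2$. The Brascamp–Lieb variance inequality [14] gives

$$\operatorname{Var}f\le\beta^{-1}\,\mathbb E\sum_n(s_n/a)^2g'(s_n/a)^2\le CL(Na)^{\beta+1}.$$

Hence

$$\mathbb E\,\mathcal N_{\rm f}^2/L^2\le C(Na)^{2\beta+2}+C(Na)^{\beta+1}/L=o(U^{\beta+1}),$$

and (2) follows. ∎

***Comparison with Earlier Estimates.*** Theorem 1 proves the exponents predicted in Ref. [1] and determines the coefficients. It also corrects the proposed mechanism, which identified flips with triplet formation. In the GUE, (12) shows that a fraction $152/189$ of the flips occur with a singlet ground state, while a fraction $27/64$ of the triplets cause no flip.

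Our GUE two-level energies agree with those of the exchange model in Ref. [4], and $B_2$ agrees with Ref. [3]. For the GOE, the exchange-only model gives $\pi^2/3$ in place of $B_1$ [3]. The Hartree–Fock threshold $3u$ of Ref. [2] gives $3\pi^2/4$. The exact value $2\pi^2/3$ differs from both because pair hopping between the two levels is comparable to their splitting.

The proof does not reach $U$ independent of $N$. In that regime the Cooper coupling is expected to renormalize logarithmically [5], so the GOE coefficients should not be extrapolated there. Nor does it cover finite-dimensional disordered lattices or the strong-coupling regime discussed in Ref. [1].

**References**

[1] O. Prus, A. Auerbach, Y. Aloni, U. Sivan and R. Berkovits, Phys. Rev. B **54**, R14289 (1996).

[2] P. W. Brouwer, Y. Oreg and B. I. Halperin, Phys. Rev. B **60**, R13977 (1999). See also H. U. Baranger, D. Ullmo and L. I. Glazman, Phys. Rev. B **61**, R2425 (2000).

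[3] J. A. Folk, C. M. Marcus, R. Berkovits, I. L. Kurland, I. L. Aleiner and B. L. Altshuler, cond-mat/0010441.

[4] D. Herman, T. T. Ong, G. Usaj, H. Mathur and H. U. Baranger, arXiv:0707.1620.

[5] I. L. Kurland, I. L. Aleiner and B. L. Altshuler, Phys. Rev. B **62**, 14886 (2000); I. L. Aleiner, P. W. Brouwer and L. I. Glazman, Phys. Rep. **358**, 309 (2002).

[6] G. Murthy, R. Shankar, D. Herman and H. Mathur, cond-mat/0306529.

[7] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[8] S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993); F. Wegner, Ann. Phys. (Leipzig) **3**, 77 (1994).

[9] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[10] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[11] J. A. Mingo and R. Speicher, J. Funct. Anal. **262**, 2272 (2012).

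[12] M. R. Christiansen, "Hilbert–Schmidt estimates for fermionic 2-body operators," Commun. Math. Phys. **405** (2024).

[13] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
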